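\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\renewcommand{\d}{\mathrm{d}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\C}{\mathrm{C}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\Z}{\mathrm{Z}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\hP}{\widehat{\mathbb{P}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\uA}{\mathbf{A}}
\newcommand{\uB}{\mathbf{B}}
\newcommand{\uF}{\mathbf{F}}
\newcommand{\uG}{\mathbf{G}}
\newcommand{\uM}{\mathbf{M}}
\newcommand{\uN}{\mathbf{N}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\m}{\mathfrak{m}}
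\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\Com}{\mathrm{Com}}
\newcommand{\Disk}{\mathrm{Disk}}
\newcommand{\Emb}{\mathrm{Emb}}
\newcommand{\fr}{\mathrm{fr}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\Link}{\mathrm{Link}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Nat}{\mathrm{Nat}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\TW}{Th}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator*{\hocolim}{hocolim}

\newtheorem*{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\title{Coisotropic intersections and string links}
\author{Claude}
\date{Autonomous unpublished manuscript}

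\begin{document}

\begin{abstract}
Safronov showed that the derived intersection of two coisotropic morphisms out of a $\bP_{n+1}$-algebra is a homotopy $\bP_n$-algebra. For every $n$ we extend this structure to an action of an explicit and much larger operad. We prove that this operad accounts for all natural operations on the intersection, both on chains and on cohomology. For $n\geq 3$ it is equivalent to the operad of chains on spaces of framed string links in $\bR^n\times[0,1]$. We also prove that the Poisson structure on the intersection is unique, up to a contractible choice, among homogeneous natural structures, and for $n=0,1$ among all natural structures.
\end{abstract}

\maketitle

\section*{Introduction}

This paper determines all the algebraic structure that a derived intersection of coisotropic morphisms carries naturally. We show that:
\begin{itemize}
\item Its shifted Poisson structure is part of an action of a much larger operad, built from the diagrams that occur in the theory of finite type invariants of links.

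\item This operad contains every natural operation, and it contains the Poisson operad in an essentially unique way.
\end{itemize}

\subsection*{Coisotropic intersections}

Behrend and Fantechi \cite{BF} found a Gerstenhaber bracket on the Tor sheaves of two Lagrangian submanifolds, and Baranovsky and Ginzburg \cite{BG} constructed one for coisotropic subvarieties. Safronov \cite[Theorem 1.18]{Saf1} obtained a statement on chains for all shifts. If $A$ is a $\bP_{n+1}$-algebra and $A\to N$, $A\to M$ are coisotropic morphisms, then $N\otimes^\bL_A M$ is an algebra over a resolution $\hP_n$ of $\bP_n$, and $N^{\op}\otimes M\to N\otimes^\bL_A M$ is a morphism of $\hP_n$-algebras.

Later work enlarged the class of objects to which this applies. Melani and Safronov \cite{MS1,MS2} treated derived Artin stacks, using the framework of \cite{CPTVV} and Poisson additivity \cite{Saf2}. Haugseng, Melani and Safronov \cite{HMS} treated iterated correspondences. In these works the structure obtained on the intersection is again a homotopy $\bP_n$-structure. Our first result strengthens this conclusion (Theorem \ref{thm:action}).

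\begin{theorem}
For every integer $n$ there is an explicit dg operad $\cL_n$, with a factorization $\hP_n\to\cL_n\to\hP_n\otimes\hP_n$ of the coproduct, which has the following property. For any $\bP_{n+1}$-algebra $A$ and coisotropic morphisms $A\to N$ and $A\to M$, the $\hP_n$-algebra $N\otimes^\bL_A M$ is naturally quasi-isomorphic to an $\cL_n$-algebra, and the map to it from $N^{\op}\otimes M$ is a morphism of $\cL_n$-algebras.
\end{theorem}

The operad $\cL_n$ is graded by \emph{weight}, which counts brackets. Its cohomology in arity $r$ is computed by a twisted tensor product
\[K_n(r)=\bP_n(r)\otimes_\tau\cA_r\otimes_\tau\bP_n(r),\]
where $\cA_r$ is a complex of diagrams on $r$ strands, finite-dimensional in each weight. Already in arity one it is much larger than $\bP_n(1)=k$: for even $n$ it contains all chord diagrams modulo the four-term relation. The new structure is not determined by the Poisson structure of the intersection (Corollary \ref{cor:new}).

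Our second result says that no further operations exist (Theorems \ref{thm:chains} and \ref{thm:cohomology}).

\begin{theorem}
The dg operad of all natural operations on $N\otimes^\bL_A M$ is equivalent to the weight completion of $\cL_n$. The natural $r$-linear operations of degree $d$ on $\mathrm{Tor}^A(N,M)$, with arguments of any fixed degrees, form the vector space $\prod_{w\geq 0}\rH^d(K_n(r))_w$.
\end{theorem}

The construction starts from the $\bP_n$-bialgebra structure on the bar complex of $A$, due to Fresse \cite{Fr1} and Safronov \cite{Saf1}. We find a larger Hopf operad $\cQ$ acting on this bar complex and let $\cL_n$ be the derived cotensor product of two copies of $\hP_n$ over $\cQ$. Completeness rests on a computation of free coisotropic morphisms. Treating natural operations as morphisms of right modules follows Wahl's approach to Hochschild homology \cite{Wah}.

\subsection*{Uniqueness}

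Call a natural homotopy $\bP_n$-structure on coisotropic intersections \emph{homogeneous} if it preserves weights, that is, if it commutes with rescaling of the brackets. Knowing all operations lets us classify such structures (Theorem \ref{thm:unique}).

\begin{theorem}
The space of homogeneous natural homotopy $\bP_n$-structures on $N\otimes^\bL_A M$, for which the map from $N^{\op}\otimes M$ is a Poisson morphism on cohomology, is contractible. For $n=0$ and $n=1$ the same holds without homogeneity.
\end{theorem}

The shifts $n=0,1$ are those of ordinary coisotropic subvarieties and of Hamiltonian reduction. Homogeneity cannot be dropped for $n=2$ (Remark \ref{rem:GT}). We do not classify inhomogeneous structures for $n\neq 0,1$.

\subsection*{String links}

The complex $\cA_1$ is the Hochschild complex of the Poisson operad, studied by Turchin \cite{Tur}. For $n\geq 3$ it computes the rational homology of long knots in $\bR^{n+1}$ modulo immersions, by Sinha \cite{Sin} and Lambrechts, Turchin and Voli\'c \cite{LTV}. The corresponding result for links with fixed ends is in \cite{ST}. We identify the whole operad $\cL_n$ in these terms (Theorem \ref{thm:links}).

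\begin{theorem}
For $n\geq 3$ the operad $\cL_n$ is equivalent to the operad of chains on the spaces of framed embeddings $\coprod_r\bR^n\times[0,1]\to\bR^n\times[0,1]$.
\end{theorem}

These are string links whose ends may move. Related operads were introduced by Budney \cite{Bud} and by Burke and Koytcheff \cite{BK}. The proof combines our completeness theorem with known results: additivity and formality, used as in the quantization theorem of \cite{MS2}, the action of embeddings on factorization homology \cite{AFT}, and a convergence theorem of Weiss \cite{Wei}. The first four sections do not use these results.

\subsection*{Notation}

The ground field $k$ has characteristic zero, gradings are cohomological, algebras are unital and $n$ is any integer. A sign $\pm$ is given by the Koszul rule. We write $\Omega C$ for the cobar construction and $\Delta(c)=c'\otimes c''$ for coproducts. A Hopf operad is an operad in dg coalgebras, not necessarily cocommutative. Tensor products of operads are taken aritywise.

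\section{Coisotropic triples}

\subsection{Algebras}

We use the definitions of \cite[Section 1]{Saf1}. A $\hP_n$-algebra is a commutative dg algebra with an $L_\infty$-structure whose brackets $l_j$ have degree $1-(j-1)n$ and are polyderivations. It is a $\bP_n$-algebra if $l_j=0$ for $j>2$. Up to a shift, the underlying symmetric sequences of $\hP_n$ and $\bP_n$ are $\Com\circ L_\infty$ and $\Com\circ\Lie$, so $\hP_n\to\bP_n$ is a quasi-isomorphism. Both are Hopf operads through the tensor product of algebras.

Let $A$ be a $\bP_{n+1}$-algebra. A coisotropic morphism $A\to M$ consists of a $\bP_n$-algebra $M$ and a morphism of $\bP_{n+1}$-algebras
\[A\longrightarrow\Z(M)=\prod_{j\geq 0}\Hom_M(\Sym^j_M(\Omega^1_M[n]),M).\]
The target has the Schouten bracket, and its differential is twisted by the Poisson bivector of $M$. The components of this morphism are operations $f_j(a;y_1,\dots,y_j)$ of degree $-nj$, subject to multilinear identities. We write $ay$ for $f_0(a)y$.

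\begin{defn}
A \textit{coisotropic triple} $(N,A,M)$ is a $\bP_{n+1}$-algebra $A$ with coisotropic morphisms $A\to N$ and $A\to M$. Its \textit{intersection} is the two-sided bar complex
\[F=N\otimes^\bL_A M=N\otimes B\otimes M,\qquad B=\T_\bullet(A[1]).\]
\end{defn}

We write elements of $F$ as $[x|a_1|\dots|a_p|y]$ and call the $a_i$ \emph{letters}.

Triples are algebras over a three-colored dg operad $\cO$. We give products and units \emph{weight} $0$, Poisson brackets weight $1$, $l_j$ weight $j-1$ and $f_j$ weight $j$. All identities and differentials are homogeneous. An element of weight $w$ and degree $d$ has \emph{excess}
\[e=d-(1-n)w.\]
Thus $\bP_n$ lies in excess zero, and differentials raise the excess by one.

\subsection{Free triples}

The next statement can be deduced from relative Poisson additivity \cite[Theorem 3.7]{Saf2}, and a closely related complex of trees is studied in \cite{DK}. We give a direct proof.

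\begin{prop}
Let $(N,A,M)$ be the free triple on graded vector spaces $(V,U,W)$. Then $A=\bP_{n+1}(U)$, and the multiplication maps
\[\bP_n(V)\otimes A\longrightarrow N,\qquad A\otimes\bP_n(W)\longrightarrow M\]
are quasi-isomorphisms of $A$-modules.
\label{prop:free}
\end{prop}
\begin{proof}
No operation with output in $A$ has an input in $N$ or $M$, so $A=\bP_{n+1}(U)=\Sym(\fa)$, where $\fa[n]$ is the free Lie algebra on $U[n]$. It suffices to treat $M$. We grade all objects by \emph{length}, the number of factors from $U$ and $W$.

A morphism $A\to\Z(M)$ is a chain map $U\to\Z(M)$. The chain map condition involves only the bracket of $M$, and a polyderivation of a symmetric algebra may be prescribed freely on generators. Hence $M=\Sym(\m)$, where $\m$ is the free shifted dg Lie algebra on $W$ equipped with a chain map from $U[n]$ to the coderivations of its Chevalley--Eilenberg coalgebra $\Sym(\m[n])$. Coderivations are allowed a constant term. The map $f_0$ is the symmetric algebra of the map $\fa\to\m$ which takes the constant term of an iterated commutator of coderivations.

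Define $\m_\infty$ in the same way using $L_\infty$-algebras. It is spanned by rooted trees with leaves labeled by $W$ and vertices labeled by $l_j$, $j\geq2$, or by $f_j(u)$, $j\geq 0$. Filter $\m_\infty$ and $\m$ by the total number of inputs of the $f$-vertices. The filtration is finite in each length, and on the associated graded only the differential of $L_\infty$ remains. So $\m_\infty\to\m$ is a quasi-isomorphism. It is therefore enough to show that
\begin{equation}
\fa\oplus\fl\longrightarrow\m_\infty
\label{eq:primitives}
\end{equation}
is a quasi-isomorphism, where $\fl$ is the free shifted $L_\infty$-algebra on $W$.

The Hopf algebra $H=\T(U[n])$, with $U[n]$ primitive, acts on the dg coalgebra $C=\Sym(\m_\infty[n])$. The complex $k\otimes^\bL_H C$ is computed by the cone $D$ of $U[n]\otimes C\to C$. As a graded vector space,
\[D=k\oplus\m_\infty[n]\oplus D',\qquad D'=\Sym^{\geq2}(\m_\infty[n])\oplus(U[n]\otimes C)[1].\]
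The first two summands form a subcomplex. The component $D'\to\m_\infty[n]$ of the differential grafts a collection of trees onto a new root vertex. It is an isomorphism onto the span of the trees with at least one vertex. So $k\oplus W[n]\to D$ is a quasi-isomorphism.

For $U=0$ this says that $k\oplus W[n]\simeq\Sym(\fl[n])$. Therefore the action map
\[H\otimes\Sym(\fl[n])\longrightarrow C\]
becomes a quasi-isomorphism after applying $k\otimes^\bL_H-$. It is then a quasi-isomorphism itself, since the cohomology of lowest length of its cone would survive this functor.

The action map is a morphism of dg coalgebras. By the Poincar\'e--Birkhoff--Witt theorem, both sides are symmetric coalgebras on their primitives, and the map on primitives is a shift of \eqref{eq:primitives}. Suppose that \eqref{eq:primitives} is a quasi-isomorphism in lengths less than $s$. Then its symmetric powers $\Sym^j$, $j\geq 2$, are quasi-isomorphisms in length $s$. Filtering by $j$, we get a quasi-isomorphism in length $s$ on the quotients by the primitives, and hence on the primitives. Induction on $s$ completes the proof.
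\end{proof}

\subsection{Natural operations}

We use right modules over operads as in \cite{Fr2}. A right $\cO$-module $X$ consists of complexes $X(a,p,b)$ and defines a functor $T\mapsto X\circ_\cO T$ from triples to complexes. The complex $X(a,p,b)$ is the multilinear part of its value on the free triple with $a$, $p$ and $b$ generators in $N$, $A$ and $M$. The tensor product of modules corresponds to the pointwise tensor product of functors.

The three components of a triple are given by modules $\uN,\uA,\uM$. They form the \emph{universal triple}, and boldface will denote constructions applied to it. By the Yoneda lemma,
\begin{equation}
\Hom(\uN^{\otimes a}\otimes\uA^{\otimes p}\otimes\uM^{\otimes b},X)=X(a,p,b).
\label{eq:yoneda}
\end{equation}

\begin{defn}
The \textit{operad of natural operations} on coisotropic intersections is $\Nat_n(r)=\Hom(\uF^{\otimes r},\uF)$.
\end{defn}

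Theorem \ref{thm:cohomology} and Proposition \ref{prop:faithful} below show that this agrees with the other usual meanings of naturality.

The filtration by the number of letters exhibits $\uF^{\otimes r}$ as a cofibrant module. So $\Hom(\uF^{\otimes r},-)$ preserves quasi-isomorphisms, and $\Nat_n$ is the derived endomorphism operad of $\uF$. By \eqref{eq:yoneda}, $\Nat_n(r)$ is the product total complex of the $r$-fold cosimplicial complex
\begin{equation}
Y^{p_1,\dots,p_r}=\uF(r,p_1+\dots+p_r,r).
\label{eq:Y}
\end{equation}

A generating operation of weight $j>0$ has $j+1$ inputs and vanishes if one of them is a unit. The weights in $\uF(a,p,b)$ are therefore at most $a+p+b$, and $\Nat_n(r)$ is the product of its weight components. We write $\Nat_n^{\mathrm{gr}}$ for the weight-graded operad formed by these components.

\section{The link operad}

\subsection{Diagrams}

Let $t\colon B\to A$ be the universal twisting cochain, which is nonzero only on words with one letter. Consider the convolution dg algebra
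\[\cH_r=\Hom(\uB^{\otimes r},\uA)=\prod_{p_1,\dots,p_r\geq0}\bP_{n+1}(p)[-p],\qquad p=p_1+\dots+p_r.\]
The composite of $t$ with the shuffle product $B^{\otimes r}\to B$ is a Maurer--Cartan element $\tau_0\in\cH_r$. The twisted differential $\partial=\d+[\tau_0,-]$ is the sum of the Hochschild differentials in the $r$ words. So $(\cH_r,\partial)$ is the total complex of an $r$-fold cosimplicial object whose codegeneracies insert the letter $1$.

\begin{defn}
The \textit{algebra of diagrams} $\cA_r\subset(\cH_r,\partial)$ is the weight-graded dg subalgebra of cochains which vanish whenever a letter equals $1$.
\end{defn}

The inclusion is a quasi-isomorphism in each weight, by the normalization theorem. An element of $\bP_{n+1}(p)$ is a sum of products of Lie words, and it is killed by every insertion of $1$ exactly when all these words have length at least two. So $\cA_r$ is spanned by \emph{diagrams}: $p$ points placed in order on $r$ strands, divided into $c$ blocks of size at least two, with a Lie word on each block.

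Such a diagram has weight $w=p-c$ and degree $p-nw$. Its excess is thus $c$, and
\begin{equation}
0\leq c\leq w,\qquad p\leq 2w.
\label{eq:bounds}
\end{equation}
In particular $\cA_r$ is finite-dimensional in each weight, and only the empty diagram has weight or excess zero.

\subsection{Koszul duality}

We recall the following facts from \cite[Propositions 1.14 and 1.17, Theorem 1.18]{Saf1}.
\begin{enumerate}
\item $B$ is a $\bP_n$-algebra, and deconcatenation is a $\bP_n$-morphism. The product is the shuffle product. Writing $\wedge$ for concatenation, the bracket is
\[\{u,v\}=\sum\pm(u_1\cdot v_1)\wedge[\{a,b\}]\wedge(u_2\cdot v_2),\]
summed over all decompositions $u=u_1\wedge[a]\wedge u_2$ and $v=v_1\wedge[b]\wedge v_2$.

\item The one-sided bar complexes $\tilde N=N\otimes B$ and $\tilde M=B\otimes M$ are $\hP_n$-algebras containing $N^{\op}$ and $M$ as subalgebras. The coactions $\tilde N\to\tilde N\otimes B$ and $\tilde M\to B\otimes\tilde M$ are $\hP_n$-morphisms.

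\item $F$ is the equalizer of $\tilde N\otimes\tilde M\rightrightarrows\tilde N\otimes B\otimes\tilde M$. This defines its $\hP_n$-structure.
\end{enumerate}
These structures are given by universal formulas which preserve weights. In particular they define a morphism $\hP_n\to\Nat_n^{\mathrm{gr}}$.

We now enlarge the operad acting on $B$. Let $C$ be a dg coalgebra graded by nonnegative weights, with $C_0=k$.

\begin{defn}
A weight-preserving morphism of dg coalgebras $g\colon C\otimes\uB^{\otimes r}\to\uB$ is \textit{admissible} if $1\in C_0$ acts by the shuffle product and $tg(c\otimes-)\in\cA_r$ for every $c$ of positive weight.
\end{defn}

Let $\cQ(r)$ be the bar construction of the augmented dg algebra $\cA_r$, and let $\kappa\colon\cQ(r)\to\cA_r$ be its universal twisting cochain.

\begin{prop}
The coalgebras $\cQ(r)$ form a Hopf operad acting on $B$ by admissible morphisms. The action of $\bP_n$ on $B$ is induced by a morphism of Hopf operads $\gamma\colon\bP_n\to\cQ$.

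The twisting cochain $\tau=\kappa\gamma\colon\bP_n(r)\to\cA_r$ vanishes on a product of Lie words unless exactly one of them has length at least two. In that case it gives, up to sign, the diagram formed by this word, with one point on each strand that the word involves.
\label{prop:Q}
\end{prop}
\begin{proof}
The coalgebra $C\otimes\uB^{\otimes r}$ is conilpotent, so a morphism $g$ to the bar complex $\uB$ is determined by the twisting cochain $tg$. Regard $tg$ as a map $\sigma\colon C\to\cH_r$. In terms of iterated coproducts,
\begin{equation}
g(c\otimes b)=\sum_m\pm[\sigma(c^{(1)})(b^{(1)})|\dots|\sigma(c^{(m)})(b^{(m)})].
\label{eq:measuring}
\end{equation}
The morphism $g$ is admissible exactly when $\sigma=\tau_0\epsilon+\sigma_+$, where $\epsilon$ is the counit and $\sigma_+$ maps $C_{>0}$ to $\cA_r$. The Maurer--Cartan equation for $\sigma$ says that $\sigma_+$ is a twisting cochain for the differential $\partial$. So admissible morphisms correspond bijectively to weight-preserving coalgebra morphisms $C\to\cQ(r)$.

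We claim that substituting one admissible morphism into an argument of another gives an admissible morphism. The composite is a coalgebra morphism, and in weight zero it is the shuffle product. Suppose that one of its arguments contains the letter $1$. By \eqref{eq:measuring}, an admissible morphism either annihilates such an argument or passes the letter $1$ to its output through $\tau_0$. So if the outer operation has positive weight, the composite followed by $t$ vanishes. If the outer operation is the shuffle product and the inner one has positive weight, the composite followed by $t$ is the inner cochain times the counits of the other arguments. This also vanishes, which proves the claim.

The universal property now provides maps $\circ_i\colon\cQ(r)\otimes\cQ(s)\to\cQ(r+s-1)$, and its uniqueness part gives the operad axioms.

Finally, consider a Lie word of length $j\geq2$ acting on $B$. It vanishes if an argument is empty. Otherwise, on words with $p_1,\dots,p_j$ letters, it produces words with $\sum p_i-j+1\geq1$ letters. The shuffle product adds the numbers of letters. So a monomial of positive weight can produce a word with one letter only in the case described in the statement. The resulting cochain lies in $\cA_r$. Hence the action of $\bP_n$ is admissible, and the universal property gives $\gamma$.
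\end{proof}

\subsection{Coisotropic intersection}

For a cosimplicial complex $X^\bullet$ we use the Thom--Whitney totalization with forms of bounded degree,
\[\TW(X^\bullet)=\bigoplus_{j\geq0}\int_{[m]\in\Delta}\Omega^j(\Delta^m)\otimes X^m.\]
Here $\Omega^j(\Delta^m)$ denotes polynomial forms, and ends are taken in each degree and weight. This functor is lax symmetric monoidal and is the identity on constant objects. By Dupont's contraction \cite{Dup}, integration is a quasi-isomorphism onto $\Tot^\oplus X^\bullet$, the direct sum total complex of the normalization.

The morphism $\hP_n\to\bP_n\to\cQ$ makes $\hP_n$ a left and a right $\cQ$-comodule in operads. So the two-sided cobar construction
\[L^m=\hP_n\otimes\cQ^{\otimes m}\otimes\hP_n\]
is a cosimplicial operad.

\begin{defn}
The \textit{link operad} is $\cL_n=\TW(L^\bullet)$.
\end{defn}

The coproduct of $\hP_n$ is a coaugmentation of $L^\bullet$, and the counit of $\cQ$ maps $L^\bullet$ to a constant object. We obtain morphisms
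\[\hP_n\longrightarrow\cL_n\longrightarrow\hP_n\otimes\hP_n\]
whose composite is the coproduct. In particular $\hP_n$ is a retract of $\cL_n$. The second morphism makes $N^{\op}\otimes M$ an $\cL_n$-algebra.

\begin{thm}
For every coisotropic triple there are a natural $\cL_n$-algebra $F'$ and a natural quasi-isomorphism of $\hP_n$-algebras $\iota\colon N\otimes^\bL_A M\to F'$. The composite $N^{\op}\otimes M\to F'$ is a morphism of $\cL_n$-algebras.
\label{thm:action}
\end{thm}
\begin{proof}
Let $X^m=\tilde N\otimes B^{\otimes m}\otimes\tilde M$ be the two-sided cobar construction over $B$. The operad $L^m$ acts on $X^m$ factor by factor. The outer cofaces are equivariant because the coactions are $\hP_n$-morphisms. The inner cofaces and the codegeneracies are equivariant because $\cQ$ acts through coalgebra morphisms. So $\cL_n$ acts on $F'=\TW(X^\bullet)$.

The equalizer $F$ is a coaugmentation of $X^\bullet$, which gives the $\hP_n$-morphism $\iota$. As a graded comodule $\tilde M$ is cofree, so the coaugmented normalized double complex is exact in the cosimplicial direction. A cycle in its direct sum total complex has a component of highest cosimplicial degree, which can be removed by subtracting a boundary. After finitely many steps the cycle is zero. Hence $\iota$ is a quasi-isomorphism.

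The map $N^{\op}\otimes M\to X^m$ inserts empty words. On empty words $\cQ$ acts through its counit, which gives the last assertion.
\end{proof}

\subsection{A finite model}

Let $K_n(r)=\bP_n(r)\otimes_\tau\cA_r\otimes_\tau\bP_n(r)$ be the tensor product twisted on both sides by $\tau$. Its differential is
\[\d(\alpha\otimes\phi\otimes\beta)=\pm\alpha\otimes\partial\phi\otimes\beta\pm\alpha'\otimes\tau(\alpha'')\phi\otimes\beta\mp\alpha\otimes\phi\,\tau(\beta')\otimes\beta''.\]
Define $\widehat K_n(r)$ in the same way with $\hP_n$ in place of $\bP_n$. Integration, the counit $\Omega\cQ(r)\to\cA_r$ and the projection $\hP_n\to\bP_n$ give maps
\begin{equation}
\cL_n(r)\longrightarrow\hP_n(r)\otimes\Omega\cQ(r)\otimes\hP_n(r)\longrightarrow\widehat K_n(r)\longrightarrow K_n(r).
\label{eq:small}
\end{equation}

\begin{prop}
The maps \eqref{eq:small} are quasi-isomorphisms. In weight $w$ the cohomology of $\cL_n(r)$ is finite-dimensional and lies in excess $0\leq e\leq w$. The morphism $\hP_n\to\cL_n$ identifies $\bP_n$ with the cohomology of excess zero.
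\label{prop:small}
\end{prop}
\begin{proof}
For the last two maps, filter by the total weight of the two outer factors. This filtration is finite and removes the twisting terms. It remains to use that $\Omega\cQ(r)\to\cA_r$ and $\hP_n\to\bP_n$ are quasi-isomorphisms. The bounds follow from \eqref{eq:bounds}.

The excess zero part of $K_n(r)$ is $\bP_n(r)\otimes\bP_n(r)$, and $\hP_n(r)$ maps to it through the coproduct. Let $R=\bP_n(r)^*$. This graded commutative algebra is generated by its elements $\omega_{ij}$ of weight one. Indeed, for $n\geq2$ it is the cohomology of the configuration space of $r$ points in $\bR^n$ \cite{Coh}, and up to regrading it depends only on the parity of $n$.

The cochain $\tau$ is injective in weight one. So a cycle of excess zero, regarded as a functional on $R\otimes R$, annihilates the ideal generated by the elements $\omega_{ij}\otimes1-1\otimes\omega_{ij}$. This ideal is the kernel of the multiplication $R\otimes R\to R$. Hence the cycles of excess zero are exactly the image of the coproduct.
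\end{proof}

\begin{example}
A diagram whose excess equals its weight is a chord diagram. The differentials of diagrams with one block of size three, and all others of size two, are the four-term relations; the signs are the usual ones for even $n$ (see \cite{Tur}). So the cohomology of $\cL_n(r)$ with $e=w$ is the space of chord diagrams on $r$ strands, modulo the four-term relations and modulo diagrams that begin or end with a chord joining two different strands. For $r=1$ and even $n$ its dimensions are $1,1,2,3,6,10,19,\dots$, see \cite{BN}.
\label{ex:chords}
\end{example}

\section{Completeness}

\subsection{Operations on chains}

\begin{thm}
The action of Theorem \ref{thm:action} induces an equivalence $\cL_n\simeq\Nat_n^{\mathrm{gr}}$ of weight-graded dg operads under $\hP_n$.
\label{thm:chains}
\end{thm}
\begin{proof}
The construction of Theorem \ref{thm:action} applies to the universal triple, with $\TW$ taken in each component of a right module. By homotopy invariance of algebra structures \cite[Theorem 3.5]{BM}, the quasi-isomorphism $\iota\colon\uF\to\uF'$ gives a morphism $\cL_n\to\Nat_n^{\mathrm{gr}}$ under $\hP_n$ in the $\infty$-category of operads. Its composite with the quasi-isomorphism $\Nat_n(r)\to\Hom(\uF^{\otimes r},\uF')$ is $\lambda\mapsto\lambda\circ\iota^{\otimes r}$. We must show that this map is a quasi-isomorphism in each weight.

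Let $G=\tilde N\otimes_t A\otimes_t\tilde M$. This is the iterated bar complex $N\otimes^\bL_A(A\otimes^\bL_A M)$. Integration and the algebra map $\Omega B\to A$ defined by $t$ give
\[F'\longrightarrow\tilde N\otimes\Omega B\otimes\tilde M\longrightarrow G.\]
The augmentation $A\otimes^\bL_A M\to M$ gives a quasi-isomorphism $\rho\colon G\to F$. The composite $F\to F'\to G\to F$ is the identity, so $F'\to G$ is a quasi-isomorphism.

For $z\in F^{\otimes r}$ let
\[z^{(1)}\otimes z^{(2)}\otimes z^{(3)}\in\tilde N^{\otimes r}\otimes B^{\otimes r}\otimes\tilde M^{\otimes r}\]
be the sum of all ways to cut each of the $r$ words into three pieces. Define
\begin{equation}
\Phi(\alpha\otimes\phi\otimes\beta)(z)=\pm\alpha(z^{(1)})\otimes\phi(z^{(2)})\otimes\beta(z^{(3)}).
\label{eq:Phi}
\end{equation}
This is a map
\[\Phi\colon\hP_n(r)\otimes_\tau(\cH_r,\partial)\otimes_\tau\hP_n(r)\longrightarrow\Hom(\uF^{\otimes r},\uG).\]
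It commutes with differentials. Indeed, the coaction on $\tilde N$ is a $\hP_n$-morphism, so the left twisting term of $G$ turns $\alpha\otimes\phi$ into $\pm\alpha'\otimes(\epsilon(\alpha'')\tau_0+\tau(\alpha''))\phi$. The right twisting term is similar, and the two terms with $\tau_0$ make up $[\tau_0,\phi]$.

An element $\alpha\otimes c_1\otimes\dots\otimes c_m\otimes\beta\in L^m(r)$ acts on the image of $z$ by cutting the words into $m+2$ pieces. If $c_i$ has positive weight, then $t\circ c_i=\kappa(c_i)$. So the map $\cL_n(r)\to\Hom(\uF^{\otimes r},\uG)$ is the composite of $\cL_n(r)\to\widehat K_n(r)$, the map induced by $\cA_r\subset\cH_r$, and $\Phi$. The first two are quasi-isomorphisms in each weight, by the filtration used in Proposition \ref{prop:small}. It remains to treat $\Phi$.

Filter the source of $\Phi$ by the cochains $\phi$ vanishing on fewer than $p$ letters, and the target by the operations vanishing on fewer than $p$ letters. These are complete decreasing filtrations, and $\Phi$ preserves them. The differential $\partial$, the twisting by $\tau$ and the bar differential of the inputs all raise the filtration. By \eqref{eq:yoneda}, the associated graded of $\Phi$ consists of shifts of the maps
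\[\hP_n(r)\otimes\bP_{n+1}(p)\otimes\hP_n(r)\longrightarrow\bP_n(r)\otimes\bP_{n+1}(p)\otimes\bP_n(r)\longrightarrow\uG(r,p,r).\]
Up to the sign of the bracket on $N$, the second arrow is a multilinear component of the map
\[\bP_n(V)\otimes A\otimes\bP_n(W)\longrightarrow N\otimes^\bL_A A\otimes^\bL_A M\]
for a free triple. This is a quasi-isomorphism by Proposition \ref{prop:free}. Hence so is $\Phi$.
\end{proof}

\begin{remark}
The operad $\Nat_n$ acts on the intersection of a triple in any cocomplete closed symmetric monoidal dg category. The intersection theorem for derived Artin stacks in \cite[Section 3]{MS2} reduces to a triple in such a category, so the new operations exist in that setting too.
\end{remark}

\subsection{Operations on cohomology}

A nonzero class in $\rH^\bullet(\Nat_n)$ could a priori act by zero on the cohomology of every intersection. There could also be operations on cohomology which do not come from chains. Neither happens. The proof represents classes in $\mathrm{Tor}$ by triangular matrices, an idea going back to Gugenheim and May \cite{GM}.

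\begin{thm}
Fix integers $d_1,\dots,d_r$ and $d$. The action of $\Nat_n$ identifies
\[\rH^d(\Nat_n(r))=\prod_{w\geq0}\rH^d(K_n(r))_w\]
with the space of all natural transformations
\[\rH^{d_1}(F)\otimes\dots\otimes\rH^{d_r}(F)\longrightarrow\rH^{d_1+\dots+d_r+d}(F)\]
of functors from coisotropic triples to vector spaces.
\label{thm:cohomology}
\end{thm}
\begin{proof}
\emph{Universal classes.} Let $(N,A,M)$ be a triple. A semi-free resolution of $M$ is a filtered union of finitely generated semi-free modules. So every class in $\rH^{d_s}(F)$ comes from the following data:
\begin{itemize}
\item a dg module $E=\bigoplus_{i=0}^pAe_i$ with $\d e_i=\sum_{j>i}a_{ij}e_j$,
\item a morphism $E\to M$, $e_i\mapsto y_i$,
\item a cycle $\sum x_i\otimes e_i\in N\otimes_AE$ of degree $d_s$.
\end{itemize}
The conditions on these data are the equations
\begin{equation}
\d x_j=\sum_{i<j}\pm x_ia_{ij},\qquad \d a_{ij}=\sum_{i<l<j}\pm a_{il}a_{lj},\qquad \d y_i=\sum_{j>i}a_{ij}y_j.
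\label{eq:system}
\end{equation}
The class is represented by the cycle
\[z=\sum_{i_0<\dots<i_q}\pm[x_{i_0}|a_{i_0i_1}|\dots|a_{i_{q-1}i_q}|y_{i_q}].\]
Indeed, the same formula with $e_i$ in place of $y_i$ lifts $\sum x_i\otimes e_i$ to a cycle of $N\otimes^\bL_AE$.

Let $\delta$ be a collection of $r$ nonempty lists of integers, the $s$-th of which prescribes the degrees of $e_0,\dots,e_{p_s}$. Let $T_\delta$ be the triple freely generated by $r$ such systems $(x_i,a_{ij},y_i)$, placed in weight zero, with differential \eqref{eq:system}. It carries cycles $z_1,\dots,z_r$. Any $r$ classes of degrees $d_1,\dots,d_r$ in any intersection are their images under a morphism from some $T_\delta$.

\emph{The multilinear part.} Attach to $x_i$, $a_{ij}$ and $y_i$ the intervals $[-1,i]$, $[i,j]$ and $[i,p_s+1]$ in the $s$-th copy of the line. The differential preserves the multiplicity with which each unit interval is covered. These multiplicities define a grading of $T_\delta$, and so an action of a torus. Let $C_\delta\subset F(T_\delta)$ be the summand in which all multiplicities are one. There is a chain map
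\[\mathrm{ev}_\delta\colon\Nat_n(r)\longrightarrow C_\delta,\qquad\phi\mapsto\phi(z_1,\dots,z_r).\]
We claim that it is a quasi-isomorphism in weight $w$, up to the shift by $\sum d_s$, if all $p_s\geq2w$.

The generators in a monomial of $C_\delta$ tile each interval $[-1,p_s+1]$. Such a tiling is a nonempty set $I_s\subset\{0,\dots,p_s\}$ of cut points. So $C_\delta$ is the sum over $(I_1,\dots,I_r)$ of shifts of the complexes $Y^{|I_1|-1,\dots,|I_r|-1}$ of \eqref{eq:Y}. The differential \eqref{eq:system} adds a cut point and acts by the corresponding coface. Thus $C_\delta$ is the standard complex for the homotopy limit of $Y$ over a product of punctured cubes, and $\mathrm{ev}_\delta$ is the restriction map. By the cofinality statement \cite[Lemma 1.2.4.17]{HA}, this is the projection from $\Tot Y$ to the partial totalization in cosimplicial degrees at most $(p_1,\dots,p_r)$.

By Proposition \ref{prop:free}, the cohomology of $\uF(r,q,r)$ is $\bP_n(r)\otimes\bP_{n+1}(q)\otimes\bP_n(r)$, and codegeneracies insert $1$ in the middle factor. By \eqref{eq:bounds}, the normalization of $Y$ is therefore acyclic in weight $w$ in total cosimplicial degrees above $2w$. This proves the claim. Injectivity in the theorem follows.

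\emph{Surjectivity.} Let $\psi$ be a natural transformation. It is multilinear and commutes with the torus, so $\psi(z_1,\dots,z_r)\in\rH^\bullet(C_\delta)$. If all $p_s\geq2w$, its component of weight $w$ is $\mathrm{ev}_\delta(\phi_w)$ for a unique class $\phi_w\in\rH^d(\Nat_n(r))_w$.

Suppose that $\delta'$ consists of sublists of the lists in $\delta$. Sending to zero the generators that involve an omitted index gives a morphism $T_\delta\to T_{\delta'}$ which preserves weights and the cycles $z_s$. Any two collections are contained in their concatenation, so $\phi_w$ does not depend on $\delta$. Every collection is contained in one with all $p_s\geq 2w$. Therefore $\phi=(\phi_w)_w$ agrees with $\psi$ on the universal classes for every $\delta$, and hence on all classes.
\end{proof}

\begin{cor}
For every $n$ there are two coisotropic triples whose intersections are equivalent as homotopy $\bP_n$-algebras but not as $\cL_n$-algebras.
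\label{cor:new}
\end{cor}
\begin{proof}
The weight one part of $K_n(1)=\cA_1$ is spanned by the diagram $\theta$ with one chord, so $\theta$ is a nonzero class of degree $2-n$. By \eqref{eq:Phi} it acts as
\[[x|a_1|\dots|a_p|y]\longmapsto\pm[x|a_1|\dots|a_{p-2}|\{a_{p-1},a_p\}y].\]
By Theorem \ref{thm:cohomology} it is nonzero on $\rH^\bullet(F(T))$ for some triple $T$. Choose a strict $\bP_n$-algebra $R$ equivalent to $F(T)$. The intersection of the triple $(k,k,R)$ is also equivalent to $R$, but $\theta$ acts on it by zero.
\end{proof}

\section{Uniqueness of the Poisson structure}

\begin{defn}
The space of \textit{natural homotopy $\bP_n$-structures} on coisotropic intersections is the derived mapping space $\Map(\bP_n,\Nat_n)$ of dg operads. The space of \textit{homogeneous} ones is the derived mapping space $\Map(\bP_n,\Nat_n^{\mathrm{gr}})$ of weight-graded dg operads.
\end{defn}

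The monoid $k^\times\times k$ acts on $\bP_n$: the pair $(\mu,\lambda)$ multiplies the product by $\mu$, the unit by $\mu^{-1}$ and the bracket by $\lambda$.

\begin{thm}
Rescaling Safronov's structure identifies the space of homogeneous natural homotopy $\bP_n$-structures with the discrete set $k^\times\times k$. For $n=0,1$ the same holds for the space of all natural homotopy $\bP_n$-structures.

In each case, $(1,1)$ is the only component for which $N^{\op}\otimes M\to N\otimes^\bL_A M$ is always a Poisson morphism on cohomology.
\label{thm:unique}
\end{thm}
\begin{proof}
We start with a standard observation. Let $\cP$ be an operad concentrated in degree zero and $X$ a dg operad with no cohomology in negative degrees. Then
\begin{equation}
\Map(\cP,X)\simeq\Hom(\cP,\rH^0X).
\label{eq:discrete}
\end{equation}
To see this, choose a cofibrant resolution $R\to\cP$ with generators in nonpositive degrees. It is built by homotopy colimits from free operads on nonpositively graded complexes. So $\Map(R,-)$ sends $\tau_{\leq0}X\to X$ to an equivalence. We have $\tau_{\leq0}X\simeq\rH^0X$, and the simplicial set $\Hom(R,\rH^0X\otimes\Omega(\Delta^\bullet))$ is constant with value $\Hom(\cP,\rH^0X)$.

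The same proof works for weight-graded operads with excess in place of degree. By Proposition \ref{prop:small} and Theorem \ref{thm:chains}, it identifies the space of homogeneous structures with the set of weight-preserving endomorphisms of $\bP_n$. This set is $k^\times\times k$.

For $n=1$ the excess is the degree, so \eqref{eq:discrete} applies to $\Nat_1$ itself. Every endomorphism of $\bP_1$ preserves weights, because the product is symmetric and the bracket is antisymmetric.

Now let $n=0$. A class of weight $w$ and excess $e$ has degree $w+e$. So $\Nat_0$ has no negative cohomology, $\rH^0(\Nat_0)=\Com$, and $\Map(\Com,\Nat_0)\simeq k^\times$ by \eqref{eq:discrete}. The fibers of $\Map(\bP_0,\Nat_0)\to\Map(\Com,\Nat_0)$ are permuted transitively by rescaling, so it suffices to study the fiber over the shuffle product.

We use Melani's theorem \cite{Mel}, in the form \cite[Theorem 4.5]{MS1} for a symmetric monoidal dg model category, here that of right $\cO$-modules. It identifies this fiber with the Maurer--Cartan space of the pronilpotent Lie algebra of polyvectors
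\[\g=\prod_{j\geq2}D_j^{S_j},\qquad D_j=\mathrm{RHom}_{\uF}(\bL_{\uF}^{\otimes j},\uF).\]
By the Harrison resolution of the cotangent complex, $D_j$ is the product over $p_1,\dots,p_j\geq1$ of the complexes
\[\Big(\Nat_0(p_1+\dots+p_j)\otimes\bigotimes_i(\Lie(p_i)\otimes\mathrm{sgn})[1-p_i]\Big)^{S_{p_1}\times\dots\times S_{p_j}},\]
with the Harrison differential added in each of the $j$ variables. Filter it by $\sum p_i$.

In weight zero the cohomology of $\Nat_0$ is $\Com$, and $\Lie(p)\otimes\mathrm{sgn}$ has invariants only for $p=1,2$. The first page is then the $j$-th tensor power of a complex $k\to k$. This complex is acyclic because the identity is not a derivation.

In weight $w\geq1$ there is no cohomology below degree $w$. In weight one, $\rH^1(D_j)$ consists of the elements of $\bP_0(j)$ of weight one which are derivations in every argument. These are the multiples of the bracket if $j=2$. If $j>2$ they vanish, as one sees by setting one argument at a time equal to $1$.

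Thus $\rH^{\leq0}(\g)=0$ and $\rH^1(\g)=\rH^1(D_2^{S_2})=k$. Climbing the tower of nilpotent quotients, we see that the map from the Maurer--Cartan space to $k$ has empty or contractible fibers. Rescaling the bracket shows that they are all nonempty.

For the last assertion, the structure $(1,1)$ has the required property by \cite[Theorem 1.18]{Saf1}. The others fail for $N=A=k$ and any $\bP_n$-algebra $M$ with zero differential and nonzero bracket.
\end{proof}

\begin{remark}
The operad $\bP_n$ is a homotopy retract of $\Nat_n$, so $\pi_0\Map(\bP_n,\bP_n)$ injects into $\pi_0\Map(\bP_n,\Nat_n)$. The Grothendieck--Teichm\"uller group provides nontrivial homotopy automorphisms of $\bP_2$ which are the identity on cohomology \cite{Tam}. So the theorem fails for $n=2$ without homogeneity.
\label{rem:GT}
\end{remark}

\section{String links}

\subsection{Framed embeddings}

We consider framed $(n+1)$-manifolds with boundary, where along the boundary the first $n$ vectors of the framing are tangent to it. A \emph{framed embedding} is an open embedding together with a homotopy, through such framings, from the framing of the source to the pulled back framing; see \cite{AFT}. Let $S=\bR^n\times[0,1]$.

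\begin{defn}
The \textit{operad of framed string links} is the operad in spaces
\[\Link_n(r)=\Emb^{\fr}\Big(\coprod_rS,S\Big),\]
with composition given by composition of embeddings.
\end{defn}

Let $\Disk$ be the three-colored operad of framed embeddings between the manifolds $\bR^n\times[0,1)$, $\bR^n\times(0,1)$ and $\bR^n\times(0,1]$. A framed manifold $W$ defines a right module $h_W=\C_\bullet\Emb^{\fr}(-,W)$ over $\C_\bullet\Disk$. The associated functor on $\Disk$-algebras is factorization homology $\int_W$, and $h_{W\sqcup W'}\simeq h_W\otimes h_{W'}$.

\subsection{Natural transformations}

Let $\cD$ be the $\infty$-category of complexes over $\bQ$. From now on $\Alg_\cP$ denotes the $\infty$-category of $\cP$-algebras in $\cD$. The following statement is a form of the rational splitting in Goodwillie calculus.

\begin{prop}
Let $\cP$ be a colored dg operad over $\bQ$. The symmetric monoidal functor $\Psi\colon X\mapsto X\circ^\bL_\cP-$, from the $\infty$-category of right $\cP$-modules to that of functors $\Alg_\cP\to\cD$, is fully faithful.
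\label{prop:faithful}
\end{prop}
\begin{proof}
Since $\Psi$ preserves colimits, it suffices to consider morphisms from the free module on a list of colors $c_1,\dots,c_p$ to an arbitrary module $X$. The image of this free module is $T\circ R$, where $R\colon\Alg_\cP\to\cD^p$ evaluates at these colors and $T(V_1,\dots,V_p)=V_1\otimes\dots\otimes V_p$. The free algebra functor $L$ is left adjoint to $R$, so morphisms $TR\to\Psi(X)$ are the same as morphisms $T\to\Psi(X)L$. We have
\[\Psi(X)L=\bigoplus_{j=(j_1,\dots,j_p)}G_j,\]
where $G_j$ is a retract of the tensor product of a fixed complex with $\bigotimes_iV_i^{\otimes j_i}$, and $G_{(1,\dots,1)}=X(c_1,\dots,c_p)\otimes T$.

A rational complex is naturally equivalent to the rational chains on its underlying spectrum:
\[V\simeq\hocolim_m\widetilde{\C}_\bullet\big(\Map(\bQ[-m],V)\big)[-m].\]
By the Yoneda lemma, the complex of morphisms $T\to\Psi(X)L$ is therefore
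\[\holim_m\bigoplus_{j_1,\dots,j_p\geq1}G_j(\bQ[-m],\dots,\bQ[-m])[pm].\]
The transition maps preserve the summands and are equivalences for $j=(1,\dots,1)$. On the other summands they are null, since the diagonal $S^1\to S^{l}$ is null for $l\geq2$. So the limit is $X(c_1,\dots,c_p)$, as required.
\end{proof}

In particular, over $\bQ$ the operad $\Nat_n$ is the endomorphism operad of the $\infty$-functor $F\colon\Alg_\cO\to\cD$.

\subsection{From operations to links}

We use the following known results.
\begin{itemize}
\item (Additivity). There are compatible equivalences between $\bP_{n+1}$-algebras and associative algebras in $\Alg_{\bP_n}$, and between coisotropic morphisms and pairs of an associative algebra and a left module in $\Alg_{\bP_n}$. They preserve the underlying commutative algebras \cite[Theorems 2.22 and 3.7]{Saf2}. The first takes the opposite Poisson algebra to the opposite associative algebra, see \cite[Section 3]{HMS}.

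\item (Formality). For $n\geq3$ the operad $\bE_n$ is rationally formal as a Hopf operad \cite{FW}. This gives a symmetric monoidal equivalence $\Alg_{\bP_n}\simeq\Alg_{\bE_n}$ over $\cD$, as in \cite[Section 5]{MS2}.

\item (Convergence). Let $J=\coprod_r[0,1]$, embedded in $S$ as parallel segments. Let $\mathcal{I}$ be the poset of open subsets $V\subset J$ with finitely many components which contain $\partial J$ but no entire component of $J$. Let $\overline{\Emb}_\partial(V,S)$ be the homotopy fiber of the map from embeddings to immersions, both standard near $\partial J$. If $n\geq3$, then
\begin{equation}
\C_\bullet\overline{\Emb}_\partial(J,S)\longrightarrow\holim_{V\in\mathcal{I}}\C_\bullet\overline{\Emb}_\partial(V,S)
\label{eq:weiss}
\end{equation}
is a quasi-isomorphism \cite{Wei}; see also \cite[Section 1]{ST}.
\end{itemize}

\begin{thm}
For $n\geq3$ there are equivalences of operads in the $\infty$-category of complexes
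\[\cL_n\simeq\Nat_n\simeq\C_\bullet(\Link_n;k).\]
\label{thm:links}
\end{thm}
\begin{proof}
By Proposition \ref{prop:small}, classes of weight $w$ have degree at most $(2-n)w$. So only finitely many weights contribute to each degree, and Theorem \ref{thm:chains} gives the first equivalence. The complexes $K_n(r)$ commute with extension of scalars, so we may assume $k=\bQ$.

\emph{Passage to factorization homology.} No operation in $\cO$ or $\Disk$ involves both boundary colors. So each of the two $\infty$-categories of algebras is the fiber product of its left and right halves over the algebras of the middle color. By additivity and formality, $\Alg_\cO$ is thus equivalent to the $\infty$-category $\mathcal{T}$ of triples of a right module, an associative algebra and a left module in $\Alg_{\bE_n}$. The functor $F$ corresponds to the relative tensor product, because the forgetful functors are symmetric monoidal and preserve geometric realizations.

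Restriction to products of embeddings gives a functor $\Alg_{\Disk}\to\mathcal{T}$. It is an equivalence by Swiss-cheese additivity \cite{CS}, which here can be checked as follows. Both sides are monadic over $\cD^3$, so it suffices to compare free algebras. By Dunn--Lurie additivity \cite[Theorem 5.1.2.2]{HA}, the free object of $\mathcal{T}$ on $(V,U,W)$ has algebra $\bE_{n+1}(U)$ and left module $\bE_{n+1}(U)\otimes\bE_n(W)$. The free $\Disk$-algebra has the same form, since a configuration in a half-space is a pair of configurations, one in the interior and one on the boundary. The right module is treated in the same way.

By excision \cite{AFT}, the relative tensor product corresponds to $\int_S$. Applying Proposition \ref{prop:faithful} to $\cO$ and to $\C_\bullet\Disk$, we identify $\Nat_n$ with the derived endomorphism operad of $h_S$. Composition of embeddings now gives a morphism of operads
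\begin{equation}
\C_\bullet\Link_n(r)=\C_\bullet\Emb^{\fr}(\bR^n\times J,S)\longrightarrow\mathrm{RHom}(h_{\bR^n\times J},h_S)\simeq\Nat_n(r).
\label{eq:comparison}
\end{equation}

\emph{Reduction to fixed ends.} We have $h_{\bR^n\times J}\simeq\hocolim_{V\in\mathcal{I}}h_{\bR^n\times V}$. Indeed, the components of these modules are chains on configuration spaces. For a given configuration, the sets $V$ such that $\bR^n\times V$ contains it form a nonempty cofiltered poset, so \cite[Theorem A.3.1]{HA} applies. The modules $h_{\bR^n\times V}$ are representable. Hence \eqref{eq:comparison} is the map
\[\C_\bullet\Emb^{\fr}(\bR^n\times J,S)\longrightarrow\holim_{V\in\mathcal{I}}\C_\bullet\Emb^{\fr}(\bR^n\times V,S).\]

For $V\in\mathcal{I}$ or $V=J$, restriction to the boundary maps $\Emb^{\fr}(\bR^n\times V,S)$ to $Z=\bE_n(r)\times\bE_n(r)$. The homotopy fiber is the space of framed embeddings which are standard near the boundary. By Smale--Hirsch theory these are embeddings modulo immersions. Restriction to the cores $0\times V$ identifies this space with $\overline{\Emb}_\partial(V,S)$, naturally in $V$, since the normal framings cancel between embeddings and immersions (compare \cite[Section 1]{ST}).

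The chains on the total space are the homotopy colimit over $Z$ of the chains on the fibers. The space $Z$ has the homotopy type of a finite connected complex, so this colimit is finite and commutes with the limit over $\mathcal{I}$. Therefore \eqref{eq:comparison} is a homotopy colimit over $Z$ of the quasi-isomorphisms \eqref{eq:weiss}.
\end{proof}

\begin{remark}
The range $n\geq3$ cannot be enlarged. For $n\leq1$ the class $\theta$ has positive degree, so $\Nat_n$ is not an operad of chains on spaces. For $n=2$ the space $\rH^0(\Nat_2(1))$ is the completed space of chord diagrams of Example \ref{ex:chords}. It has uncountable dimension, while $\Link_2(1)$ has countably many components.

However, $\cL_{n+2}$ is obtained from $\cL_n$ by lowering the degree of the weight $w$ part by $2w$. So for every $n$ the operad $\rH^\bullet(\cL_n)$ is a regrading of the homology of $\Link_3$ or of $\Link_4$.
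\end{remark}

\end{document}
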